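\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CP}{\mathcal P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\e}{\varepsilon}
\newcommand{\dens}{\underline{\operatorname{dens}}}

\title[Optimal recurrence along generalized Pythagorean triples]{Optimal recurrence along generalized Pythagorean triples for pretentious and nearly pretentious systems}
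\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frantzikinakis and Mountakis proved that pretentious multiplicative actions are multiply recurrent along the solutions of $ax^2+by^2=cz^2$ when $c\in\{a,b,a+b\}$, with lower bounds $\mu(A)^3$ or $\mu(A)^4$. We show that the optimal bound is $\mu(A)$ if $c=a+b$ and $\mu(A)^2$ otherwise. This follows from an estimate valid for every multiplicative action. The estimate gives the same bounds for many non-pretentious actions, in which a positive proportion of the primes may act without restriction. For pretentious actions we also find the optimal exponent of $\mu(A)$ that holds for a positive proportion of the solutions. It is $2$, $3$ or $4$, depending on the coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
An equation in three variables is \emph{partition regular} if every finite coloring of $\N$ admits a monochromatic solution with distinct entries. For $a,b,c\in\N$, Rado's theorem \cite{Ra} says that $ax+by=cz$ has this property exactly when $c\in\{a,b,a+b\}$. We then call $(a,b,c)$ a \emph{Rado triple}. The same condition is conjectured \cite[Conjecture~1]{FM} to govern the equation
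\begin{equation}\label{E:conic}
ax^2+by^2=cz^2 .
\end{equation}
The case $a=b=c=1$ is a question of Erd\H os and Graham.

For many coefficients, two of the three variables can be given the same color \cite{FH,FKM1,FKM2}. Two-colorings contain monochromatic Pythagorean triples, by a computer proof \cite{HKM} and by a recent analytic proof \cite{Le}. Azevedo and Moreira \cite{AM} treated colorings defined by finitely many completely multiplicative functions, for Rado triples consisting of squares.

The conjecture has an ergodic form, which uses the following notions.

\begin{definition}
A \emph{multiplicative action} is a measure-preserving action $(T_r)$ of $(\Q_{>0},\times)$ on a probability space $(X,\mathcal X,\mu)$. Let $\M$ be the compact group of completely multiplicative functions $f\colon\N\to\Sone$. We call $f\in\M$ \emph{pretentious} if $\sum_p|f(p)-\chi(p)p^{it}|^2/p<\infty$ for some Dirichlet character $\chi$ and some $t\in\R$. The action is \emph{pretentious} if all its spectral measures (Section~\ref{SS:spectral}) are carried by such functions.
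\end{definition}

For $A\in\mathcal X$ we write
\[
I_A(x,y,z):=\mu(T_x^{-1}A\cap T_y^{-1}A\cap T_z^{-1}A).
\]
As shown in \cite{FM}, the conjecture amounts to finding a solution with distinct entries and $I_A>0$ whenever finitely many of the sets $T_n^{-1}A$ cover $X$. The work closest to ours is the following result of Frantzikinakis and Mountakis.

\begin{theoremA}[{\cite[Theorems 1.1, 4.1, 5.1]{FM}}]
Let $(a,b,c)$ be a Rado triple, let the action be pretentious, and let $A\in\mathcal X$ and $\e>0$. Then $I_A>\mu(A)^k-\e$ on a set of solutions of \eqref{E:conic} of positive upper density. Here $k=4$ if $a+b=c$ and none of $ab,ac,bc$ is a square, and $k=3$ otherwise.
\end{theoremA}

We determine the best possible bounds in this theorem, and we weaken its hypothesis.

\subsection{Main results}
The quantity $I_A$ is invariant under dilation, so we consider \emph{primitive solutions}, that is, solutions in $\N^3$ with $\gcd(x,y,z)=1$. All but finitely many of them have distinct entries.

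\begin{theorem}\label{T:optimal}
Let $(a,b,c)$ be a Rado triple, let the action be pretentious, and let $A\in\mathcal X$ and $\e>0$. Then infinitely many primitive solutions of \eqref{E:conic} satisfy
\[
I_A(x,y,z)>\begin{cases}\mu(A)-\e&\text{if } a+b=c,\\ \mu(A)^2-\e&\text{if } c\in\{a,b\}.\end{cases}
\]
Both bounds are optimal, for every Rado triple and every value of $\mu(A)$.
\end{theorem}

The lower bounds are a special case of an estimate for arbitrary actions. For a set of primes $\B$ and for $f\in\M$, put
\begin{gather*}
\dens(\B):=\liminf_{Z\to\infty}\frac1{\log\log Z}\sum_{p\le Z,\ p\in\B}\frac1p,\\
d_\B(f,h):=\limsup_{Z\to\infty}\frac1{\log\log Z}\sum_{p\le Z,\ p\notin\B}\frac{|f(p)-h(p)|^2}p,\\
d_\B(f):=\min\Big\{\frac14,\ \inf_{\chi,t}d_\B(f,\chi\cdot n^{it})\Big\}.
\end{gather*}

\begin{theorem}\label{T:main}
There are absolute constants $\eta_0,C>0$ with the following property. Let $(a,b,c)$ be a Rado triple and let $\dens(\B)<\eta_0$. Take any multiplicative action and any $A\in\mathcal X$ with $\delta:=\mu(A)>0$. Let $\sigma$ be the spectral measure of $1_A$, and put $\Delta:=\delta^{-1}\int d_\B\,d\sigma$. Then, for every $\e>0$, infinitely many primitive solutions of \eqref{E:conic} satisfy
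\[
I_A(x,y,z)>\begin{cases}\delta\,(1-C\Delta)-\e&\text{if } a+b=c,\\ \delta\,(\delta-C\sqrt\Delta)-\e&\text{if } c\in\{a,b\}.\end{cases}
\]
\end{theorem}

\begin{remark}
For $\Delta=0$ it suffices that the series in the definition of pretentiousness grow like $o(\log\log Z)$. This allows non-pretentious functions such as $f(p)=\exp(i/\log\log\log p)$. Moreover, nothing is assumed about the primes in $\B$. For instance, fix a large $q$. The bounds of Theorem~\ref{T:optimal} then hold for every action that agrees with a pretentious one at the primes $p\not\equiv1\pmod q$. Finally, when $a+b=c$ we get recurrence as soon as $\Delta<1/C$, however small $\mu(A)$ is.
\end{remark}

The next statement extends \cite[Corollary 1.2]{FM} and is deduced in the same way. When $a,b,c$ are squares, a stronger result is proved in \cite{AM}.

\begin{corollary}
Let $(a,b,c)$ be a Rado triple and $\dens(\B)<\eta_0$. Suppose that $f_1,\dots,f_s\in\M$ satisfy $d_\B(f_i)=0$. Then for every $\e>0$ there is a solution of \eqref{E:conic} with distinct entries such that all the values $f_i(x),f_i(y),f_i(z)$ are within $\e$ of $1$.
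\end{corollary}

\begin{proof}
Let $T_r$ be the rotation of $(\Sone)^s$ by $(f_1(r),\dots,f_s(r))$. Its spectral measures are carried by the group generated by the $f_i$. On this group $d_\B$ vanishes, by the triangle inequality. Apply Theorem~\ref{T:main} to a product of short arcs. This gives a solution with all $f_i(x/z)$ and $f_i(y/z)$ within $\e/2$ of $1$. Choose $k\in\N$ with $|f_i(z)^k-1|<\e/2$ for all $i$, and multiply the solution by $z^{k-1}$.
\end{proof}

Theorem A concerns a positive proportion of the solutions, and for that problem the answer is different. There are $\asymp H$ primitive solutions with $z\le H$, and we measure density by letting $H\to\infty$. We need the variational quantity
\begin{equation}\label{E:m}
\mm(\delta):=\inf\int \E_11_B\cdot\E_21_B\cdot\E_31_B .
\end{equation}
The infimum runs over all products $\Omega_0\times\Omega_1\times\Omega_2\times\Omega_3$ of probability spaces and all subsets $B$ of measure $\delta$, and $\E_j$ integrates out the coordinate in $\Omega_j$. Apart from the parameter space $\Omega_0$, this is the problem that Mandache \cite{Ma} attached to popular corners. By \cite{Chu,FSSSZ} we have
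\begin{equation}\label{E:mbounds}
\delta^4\le\mm(\delta)\le\delta^{4-o(1)}\qquad(\delta\to0).
\end{equation}
We recall the proof in Section~\ref{SS:four}. Define
\[
\beta(\delta):=\begin{cases}
\delta^2&\text{if $a+b=c$ and $ab$ is a square,}\\
\mm(\delta)&\text{if $a+b=c$ and none of $ab,ac,bc$ is a square,}\\
\delta^3&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{T:popular}
Let $(a,b,c)$ be a Rado triple, $\delta\in(0,1)$ and $\e>0$.
\begin{enumerate}[\upshape(i)]
\item For every pretentious action and every set $A$ of measure $\delta$, the primitive solutions with $I_A>\beta(\delta)-\e$ have positive lower density.
\item For some pretentious action and some set $A$ of measure $\delta$, we have $I_A<\beta(\delta)+\e$ outside a set of primitive solutions of density zero. There is one exception: if $c\in\{a,b\}$ and both $ab$ and $(a+b)c$ are squares, we prove this with $O_{a,b}(\delta^3)$ in place of $\beta(\delta)$.
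\end{enumerate}
\end{theorem}

So the optimal exponent is known for every Rado triple. It is $2$ for $x^2+y^2=2z^2$, it is $3$ for $x^2+y^2=z^2$, and it is $4$ for $x^2+2y^2=3z^2$. In particular, the exponent $4$ in Theorem A cannot be lowered. When $\beta(\delta)=\delta^3$, the lower bound is that of \cite{FM}, and the new information is its optimality. Part (ii) also shows that the solutions in Theorem~\ref{T:optimal} may have density zero.

\subsection{Proof strategy}
The solutions are parametrized by three binary quadratic forms $P_j(m,n)$. A pretentious function factors as $f=\psi g$, where $\psi$ comes from a character $\chi\cdot n^{it}$ and $g(p)$ is close to $1$ for most primes. Congruences and a bound on $n/m$ control $\psi(P_j)$. The difficulty lies in $g(P_j)$. A typical value of $P_j$ has many prime factors, and their small contributions add up to an oscillating phase that depends on $j$. In \cite{FM} these phases are averaged out, at the cost of powers of $\mu(A)$.

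For Theorem~\ref{T:main} we avoid the phases by sieving. We use pairs $(m,n)$ for which each $P_j(m,n)$ is a fixed number times a product of boundedly many large primes. We then show that no prime is much more likely than expected to be one of these factors. At a suitable scale, all the factors therefore avoid $\B$ and act almost trivially. Sieving out small primes is a familiar device in the study of pretentious functions; see for example \cite{KM}.

A positive proportion of the solutions cannot avoid the phases. For Theorem~\ref{T:popular}(i) we combine the averaging of \cite{FM} with a Khintchine-type argument over the point at which small primes are cut off. For part (ii) we realize the phases as the times of flows with independent coordinates.

\subsection{Open problems}
We do not prove the partition regularity conjecture. Theorem~\ref{T:main} says nothing when $\Delta$ is large, and our sieve cannot control the parity of the number of prime factors of $P_j(m,n)$. We also leave open the largest admissible $\eta_0$, and the exact constant in the exceptional case of Theorem~\ref{T:popular}(ii).

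\subsection{Notational conventions}
The letter $p$ denotes a prime and $v_p$ is the $p$-adic valuation. For $r\in\Q_{>0}$, the congruence $r\equiv1\pmod M$ means that $v_p(r-1)\ge v_p(M)$ for all $p\mid M$. We write $\E_{s\in S}$ for the average over a finite set, and $T_rF:=F\circ T_r$. Implied constants are absolute unless a subscript indicates otherwise. Terms $o(1)$ and the meaning of ``large'' may depend on everything chosen earlier. By symmetry, we assume from now on that $a=c$ or $a+b=c$.

\section{Background and preliminary results}

\subsection{Parametrizations}\label{SS:param}
We use the forms of \cite{FM}, ordered so that they correspond to $(x,y,z)$. In both cases $P_3:=m^2+abn^2$, and
\begin{align*}
P_1&:=m^2-abn^2, & P_2&:=2amn &&\text{if } a=c,\\
P_1&:=m^2-2bmn-abn^2, & P_2&:=m^2+2amn-abn^2 &&\text{if } a+b=c.
\end{align*}
Then $aP_1^2+bP_2^2=cP_3^2$, and the matrix of coefficients of the three forms has determinant $4abc$. Hence $(P_1:P_2:P_3)$ is a bijection from $\mathbb P^1(\Q)$ to the rational points of the conic. For coprime $m,n$, the greatest common divisor of the three values divides $4abc$. If $p\nmid2abc$, then no two of the forms have a common zero in $\mathbb P^1(\F_p)$, because the third would vanish there too.

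In both cases the discriminants are $4bc$, $4ac$ and $-4ab$. Let $\chi_1,\chi_2,\chi_3$ be the corresponding Kronecker symbols, viewed as characters modulo $4abc$. For $p\nmid2abc$, the form $P_j$ has
\[
\omega_j(p):=1+\chi_j(p)
\]
zeros in $\mathbb P^1(\F_p)$, all simple. Note that $\chi_3\ne\chi_1,\chi_2$, and that $\chi_1=\chi_2$ exactly when $ab$ is a square.

For a binary form $G$, let $\rho_G(p)$ be the proportion of points of $\F_p^2$ at which $G$ vanishes. If $G$ has $\omega\le6$ zeros in $\mathbb P^1(\F_p)$, then $\rho_G(p)=\omega/p+O(p^{-2})$ and $\rho_G(p)\le7/p$.

\subsection{Multiplicative functions}
We extend each $f\in\M$ to $\Q_{>0}$. Let $\chi=\prod_{p\mid q}\chi^{(p)}$ be a primitive character of conductor $q$, factored into characters of prime power modulus, and let $t\in\R$. Put
\[
\psi_{\chi,t}(r):=r^{it}\prod_{p\mid q}\chi^{(p)}\big(rp^{-v_p(r)}\big).
\]
This function lies in $\M$ and equals $\chi(p)p^{it}$ at the primes $p\nmid q$. We say that it has \emph{level $M$} if $q\mid M$ and $|t|\le M$. In that case
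\begin{equation}\label{E:level}
\psi_{\chi,t}(r)=r^{it}\qquad\text{whenever } r\equiv1\pmod M .
\end{equation}

\begin{lemma}\label{L:split}
Suppose that $\dens(\B)\le1/4$. Then $d_\B$ is a Borel function. Moreover, there is a Borel map $f\mapsto(\chi_f,t_f)$ such that $\psi_f:=\psi_{\chi_f,t_f}$ and $g_f:=f\overline{\psi_f}$ satisfy $d_\B(g_f,1)\le16\,d_\B(f)$. For $f=1$ we have $\psi_f=1$, and for pretentious $f$ we have $\sum_p|g_f(p)-1|^2/p<\infty$.
\end{lemma}

\begin{proof}
Let $\psi,\psi'$ come from distinct pairs $(\chi,t)$. Dirichlet $L$-functions do not vanish on the line $\Re s=1$, so $\sum_{p\le Z}|\psi(p)-\psi'(p)|^2/p\sim2\log\log Z$. Hence $d_\B(\psi,\psi')\ge2-4\dens(\B)\ge1$. By Minkowski's inequality, for each $f$ at most one pair has $d_\B(f,\psi_{\chi,t})<1/4$.

This inequality defines a Borel set of triples $(f,\chi,t)$ that projects injectively to $\M$. By the Lusin--Souslin theorem \cite[Section 15.A]{Ke}, its projection is Borel and the pair is a Borel function of $f$. We take this pair when it exists; then $d_\B(g_f,1)=d_\B(f)$. Otherwise we take $\psi_f=1$, and then $d_\B(g_f,1)\le4=16\,d_\B(f)$. The last assertions follow from uniqueness.
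\end{proof}

\subsection{Spectral measures}\label{SS:spectral}
The group $\M$ is dual to $\Q_{>0}$. The spectral theorem attaches to each $F\in L^2(\mu)$ a measure $\sigma_F$ on $\M$. It also attaches to each bounded Borel function $\phi$ on $\M$ an operator $U_\phi$, with
\[
\langle U_\phi F,F\rangle=\int\phi\,d\sigma_F,\qquad \|U_\phi F\|_2=\|\phi\|_{\sigma_F}.
\]
Here $\|\cdot\|_\sigma$ denotes the $L^2(\sigma)$ norm in the variable $f$. The function $f\mapsto f(r)$ gives $T_r$. The indicator $1_{\{1\}}$ of the trivial character gives the conditional expectation on the invariant sets. In particular, $\sigma_{1_A}$ has total mass $\mu(A)$, and $\sigma_{1_A}(\{1\})\ge\mu(A)^2$.

\subsection{Cells}
A \emph{cell with cutoff} $w\ge30abc$ is a set
\[
\CC=\{(m,n)\in\N^2\colon (m,n)\equiv(1,n_0)\!\!\pmod W,\ \tau_1\le n/m\le\tau_2\}
\]
subject to three conditions:
\begin{itemize}
\item the primes dividing $W$ are exactly the primes $p\le w$;
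\item $v_p(P_j(1,n_0))<v_p(W)$ for all $p\le w$ and all $j$;
\item $0<\tau_1<\tau_2$, and each $P_j(1,\cdot)$ is positive on $[\tau_1,\tau_2]$.
\end{itemize}
On a cell we can write
\[
P_j(m,n)=Q_j\,R_j(m,n),
\]
where the \emph{smooth part} $Q_j$ is a constant composed of primes $p\le w$, and $R_j(m,n)$ has no such prime factor. We let $\CC(N)$ be the set of pairs in $\CC$ with $N/2<m\le N$.

\begin{lemma}\label{L:cells}
Fix a map $f\mapsto\psi_f$ as in Lemma~\ref{L:split}. Let $\sigma$ be a Borel measure on $\M$ of mass at most $1$, and let $\e>0$.
\begin{enumerate}[\upshape(i)]
\item Suppose that $a+b=c$. There is a multiple $M$ of $2abc$ with the following property. Let $Q_1,Q_2,Q_3$ be pairwise coprime and coprime to $M$, with $\omega_j(p)=2$ for all $p\mid Q_j$. Then for every large $w$ there is a cell with cutoff $w$ and smooth parts $Q_j$ on which
\[
\|\psi_f(P_j/P_3)-1\|_\sigma\le\e\qquad(j=1,2).
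\]
\item Suppose that $a=c$. There is a finite family $\Phi$ of Borel functions $\phi\colon\M\to\Sone$ with $\|\E_{\phi\in\Phi}\phi-1_{\{1\}}\|_\sigma\le\e$ and the following property. For every $\phi\in\Phi$ and every large $w$ there is a cell with cutoff $w$ on which
\[
\|f(P_1/P_3)-g_f(R_1/R_3)\|_\sigma\le\e,\qquad
\|f(P_2/P_3)-\phi(f)\,g_f(R_2/R_3)\|_\sigma\le\e .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a multiple $M$ of $30abc$ such that $\psi_f$ has level $M$ outside a set of measure $\e^2/8$. For the estimates on cells, it is then enough to bound each difference by $\e/2$ when $\psi_f$ has level $M$. Let $\tau_0>0$ be small in terms of $a,b,M,\e$.

(i) Let $W$ be the least common multiple of $M$, $(Q_1Q_2Q_3)^2$ and the primes up to $w$. Take $n_0$ divisible by $M$ and by every prime $p\le w$ that does not divide $Q_1Q_2Q_3$. For $p\mid Q_j$, the polynomial $P_j(1,\cdot)$ has a simple root modulo $p$. By Hensel's lemma we can therefore also require that $v_p(P_j(1,n_0))=v_p(Q_j)$, and the other two forms are then prime to $p$. Put $[\tau_1,\tau_2]=[\tau_0/2,\tau_0]$. On this cell, $P_j/P_3\equiv1\pmod M$ and $P_j/P_3=1+O_{a,b}(\tau_0)$. The claim follows from \eqref{E:level}.

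(ii) For $r\in2aM\N$ and $0<\tau\le\tau_0$, put
\[
\phi_{r,\tau}(f):=f(r)\,r^{-it_f}\,\tau^{it_f}.
\]
Let $r$ run over the numbers $2aM\prod_{p\le K}p^{k_p}$ with $0\le k_p<K$. Independently, let $\tau$ run over the numbers $\tau_0e^{-k/K}$ with $0\le k<K^2$. As $K\to\infty$, the average of $f(r)r^{-it_f}$ tends to $0$ unless $f=n^{it_f}$, and the average of $\tau^{it_f}$ tends to $0$ unless $t_f=0$. Also $\phi_{r,\tau}(1)=1$. By dominated convergence, we may take $\Phi$ to be this family for a large $K$.

Given $r$ and $\tau$, let $W:=r^2\prod_{p\le w,\,p\nmid r}p$. Choose $n_0\equiv r/(2a)\pmod{r^2}$ such that $(P_1P_2P_3)(1,n_0)$ is prime to the remaining primes up to $w$. This is possible because those primes exceed $5$ and the polynomial has degree $5$. Put $\tau_1=\tau/(2a)$ and $\tau_2=(1+\tau_0)\tau_1$. The resulting cell has smooth parts $(1,r,1)$, and on it
\[
\frac{P_1}{P_3}\equiv\frac{P_2}{rP_3}\equiv1\pmod M,\qquad
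\frac{P_1}{P_3}=1+O_{a,b}(\tau_0),\qquad
\frac{P_2}{P_3}=\tau\big(1+O_{a,b}(\tau_0)\big).
\]
By \eqref{E:level},
\[
f(P_1/P_3)=(P_1/P_3)^{it_f}g_f(R_1/R_3),\qquad
f(P_2/P_3)=f(r)\,r^{-it_f}(P_2/P_3)^{it_f}g_f(R_2/R_3).
\]
The claim follows.
\end{proof}

\subsection{Two counting tools}
Let $\Lambda\subset\Z^2$ be a lattice of index $i$ whose nonzero vectors have length at least $\ell$. We use the standard fact that a translate of $\Lambda$ has
\begin{equation}\label{E:lattice}
\text{area}/i+O(L/\ell+1)
\end{equation}
points in a convex region of diameter at most $L$. Such a region, if it contains the origin, also contains $O(L^2/i+1)$ points of $\Lambda$ with coprime coordinates. Indeed, the points of $\Lambda$ in it either span the plane, and then there are $O(L^2/i)$ of them, or lie on one line through the origin.

The second tool is the fundamental lemma of the sieve \cite[Theorem 18.11]{Ko}, in the following form.

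\begin{lemma}\label{L:FL}
Let $14\le w<Y\le D$ and $J>0$. Let $\mathcal A$ be a finite set with subsets $\mathcal A_p$ for $w<p\le Y$. For squarefree $d$ composed of these primes, write
\[
\Big|\bigcap_{p\mid d}\mathcal A_p\Big|=J\prod_{p\mid d}\rho(p)+r_d,\qquad\text{where } 0\le\rho(p)\le7/p.
\]
Then the number of elements of $\mathcal A$ that lie in no $\mathcal A_p$ is
\[
\big(1+O(e^{-\log D/\log Y})\big)\,J\prod_{w<p\le Y}(1-\rho(p))+O\Big(\sum_{d\le D}|r_d|\Big).
\]
\end{lemma}

\section{Proof of the main theorem}

\subsection{Solutions with few prime factors}
\begin{proposition}\label{P:sieve}
There are absolute constants $\theta\in(0,1/10)$ and $C_0\ge1$ with the following property. Let $\CC$ be a cell and let $N$ be large. For every non-negative function $\lambda$ on the primes, there is a coprime pair $(m,n)\in\CC(N)$ at which $R:=R_1R_2R_3$ satisfies
\[
\sum_pv_p(R)\le C_0,\qquad \sum_pv_p(R)\lambda(p)\le C_0\sum_{N^\theta<p\le N^2}\frac{\lambda(p)}p .
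\]
\end{proposition}

\begin{proof}
Put $Y:=N^\theta$, $D:=N^{1/10}$ and $\rho:=\rho_{P_1P_2P_3}$, and let
\[
\Pi:=\prod_{w<p\le Y}(1-\rho(p))\gg(\log N)^{-7}.
\]
Let $J\asymp_\CC N^2$ be the area of the region defining $\CC(N)$, divided by $W^2$. By \eqref{E:lattice}, for $d$ coprime to $W$, each residue class modulo $d$ contains $J/d^2+O_\CC(N)$ points of $\CC(N)$. So whenever we sieve $\CC(N)$ by congruence conditions,
\[
\sum_{d\le D}|r_d|\ll_\CC ND^3=o(J\Pi).
\]
Below, $G$ runs over the primitive irreducible factors of $P_1P_2P_3$. There are at most five of them, and each has degree $e\in\{1,2\}$.

\smallskip
\textbf{Step 1 (Removing the small primes).}
Let $\mathcal S$ be the set of coprime pairs in $\CC(N)$ for which $R$ has no prime factor up to $Y$. A sifted pair that is not coprime has a common prime factor exceeding $Y$, and there are $O_\CC(N^2/Y)$ such pairs. Hence Lemma~\ref{L:FL} gives $|\mathcal S|\ge J\Pi/2$, provided that $\theta$ is small enough. On $\mathcal S$ we have $R\le N^7$, so $\sum_pv_p(R)\le7/\theta$.

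\smallskip
\textbf{Step 2 (Removing the largest primes).}
Fix $G$. We count the pairs in $\mathcal S$ for which $G(m,n)$ has no prime factor in $(Y,D]$. Apply Lemma~\ref{L:FL} with sifting limit $D$, using the form $P_1P_2P_3$ for $p\le Y$ and the form $G$ for $Y<p\le D$. The number of zeros of $G$ modulo $p$ is either $1$ or $1+\chi_j(p)$ with $\chi_j$ non-principal. By Mertens' theorem in progressions,
\[
\prod_{Y<p\le D}(1-\rho_G(p))=10\,\theta+o(1).
\]
So the count is $O(\theta J\Pi)$. We now fix $\theta$ so small that, after these pairs are removed for every $G$, the remaining set $\mathcal S'$ has at least $J\Pi/4$ elements.

Let $(m,n)\in\mathcal S'$, and let $p>w$ divide $G(m,n)$. Either $p\le D$, or $G(m,n)$ has a second prime factor in $(Y,D]$. In both cases
\begin{equation}\label{E:range}
Y<p\ll_\CC N^e/Y .
\end{equation}
In particular $p\le N^2$.

\smallskip
\textbf{Step 3 (The frequency of a single prime).}
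Fix $G$ and a prime $p$ satisfying \eqref{E:range}. The coprime pairs with $p\mid G(m,n)$ lie in at most two lattices $\Lambda$ of index $p$, and $p$ divides $G$ throughout each of them. Let $\ell$ be the length of a shortest nonzero vector of $\Lambda$. If $e=2$, then $G$ has no nontrivial rational zero, so $\ell\gg_\CC\sqrt p$. If $e=1$, we use $\ell\ge1$. In either case, \eqref{E:range} gives
\[
N/\ell+1\ll_\CC Y^{-1/2}N^2/p .
\]
By \eqref{E:lattice}, for $d$ coprime to $pW$, each class modulo $d$ contains
\[
J/(pd^2)+O_\CC(Y^{-1/2}N^2/p)
\]
points of $\Lambda\cap\CC(N)$. Sieve this set by the form $P_1P_2P_3$, with sifting limit and level both equal to $Y^{1/8}$. Lemma~\ref{L:FL} yields
\[
|\Lambda\cap\mathcal S'|\ll\frac Jp\prod_{w<p'\le Y^{1/8}}(1-\rho(p'))+O_\CC\Big(Y^{-1/8}\frac{N^2}p\Big)\ll\frac{J\Pi}p
\]
for large $N$, uniformly in $p$.

Thus each prime $p\in(Y,N^2]$ divides $R$ for a proportion $O(1/p)$ of the pairs in $\mathcal S'$, and no other prime divides $R$. Since $v_p(R)\le7/\theta$, the average of $\sum_pv_p(R)\lambda(p)$ over $\mathcal S'$ is $O(\sum_{Y<p\le N^2}\lambda(p)/p)$. Some pair in $\mathcal S'$ gives at most the average.
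\end{proof}

We now set
\[
\eta_0:=\min\Big\{\frac14,\ \frac1{2C_0\log(2/\theta)}\Big\}.
\]

\begin{proposition}\label{P:rigid}
Let $\dens(\B)<\eta_0$, let $\sigma$ be a finite Borel measure on $\M$, and let $\kappa>\int d_\B\,d\sigma$. Then every cell contains infinitely many coprime pairs with
\[
\|g_f(R_j/R_3)-1\|_\sigma^2\ll\kappa\qquad(j=1,2).
\]
\end{proposition}

\begin{proof}
Let $u(p):=\|g_f(p)-1\|_\sigma^2$. Lemma~\ref{L:split} and Fatou's lemma give
\[
\limsup_{Z\to\infty}\frac1{\log\log Z}\sum_{p\le Z,\ p\notin\B}\frac{u(p)}p<16\kappa .
\]
Define $\lambda(p):=1$ for $p\in\B$, and $\lambda(p):=\eta_0u(p)/(16\kappa)$ for $p\notin\B$. Then
\[
\liminf_{Z\to\infty}\frac1{\log\log Z}\sum_{p\le Z}\frac{\lambda(p)}p<2\eta_0 .
\]
Let $N_k:=\exp((2/\theta)^k)$. The intervals $(N_k^\theta,N_k^2]$ are consecutive, and $\log\log$ increases by $\log(2/\theta)$ across each of them. Hence, for infinitely many $k$,
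\[
\sum_{N_k^\theta<p\le N_k^2}\frac{\lambda(p)}p<2\eta_0\log(2/\theta)\le\frac1{C_0}.
\]
For each large such $k$, Proposition~\ref{P:sieve} gives a coprime pair in $\CC(N_k)$ with $\sum_pv_p(R)\lambda(p)<1$. No prime of $\B$ can divide this $R$, and so $\sum_pv_p(R)u(p)<16\kappa/\eta_0$. Finally, by the Cauchy--Schwarz inequality,
\[
|g_f(R_j/R_3)-1|^2\le\Big(\sum_pv_p(R)|g_f(p)-1|\Big)^2\le C_0\sum_pv_p(R)|g_f(p)-1|^2 .
\]
Integrating against $\sigma$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
Distinct coprime pairs in a cell give distinct primitive solutions, so it suffices to find infinitely many suitable pairs. We apply Proposition~\ref{P:rigid} with $\kappa:=\delta\Delta+\e^2$, and we use the identities
\[
\mu(T_z^{-1}A\setminus T_x^{-1}A)=\tfrac12\|f(x/z)-1\|_\sigma^2,\qquad
\mu(T_y^{-1}A\cap T_z^{-1}A)=\int f(y/z)\,d\sigma(f).
\]

Suppose first that $a+b=c$. Take a cell from Lemma~\ref{L:cells}(i) with $Q_1=Q_2=Q_3=1$. On it, $f(P_j/P_3)=\psi_f(P_j/P_3)\,g_f(R_j/R_3)$. For the pairs given by Proposition~\ref{P:rigid}, we therefore have
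\[
I_A(P_1,P_2,P_3)\ge\delta-\tfrac12\sum_{j=1,2}\|f(P_j/P_3)-1\|_\sigma^2\ge\delta-O(\delta\Delta+\e^2).
\]

Suppose now that $a=c$. By Lemma~\ref{L:cells}(ii), some $\phi\in\Phi$ satisfies
\[
\Re\int\phi\,d\sigma\ge\sigma(\{1\})-\e\ge\delta^2-\e.
\]
Take a corresponding cell. The pairs given by Proposition~\ref{P:rigid} satisfy
\[
\|f(P_1/P_3)-1\|_\sigma^2\ll\kappa,\qquad\|f(P_2/P_3)-\phi(f)\|_\sigma^2\ll\kappa.
\]
Since $\sigma$ has mass $\delta$, we obtain
\[
I_A(P_1,P_2,P_3)\ge\int f(P_2/P_3)\,d\sigma-\tfrac12\|f(P_1/P_3)-1\|_\sigma^2\ge\delta^2-\e-O(\sqrt{\delta\kappa}+\kappa).
\]
As $\Delta\le1$, the error term is $O(\delta\sqrt\Delta+\e)$ for $\e\le1$. Since $\e$ is arbitrary, the theorem follows. \qed

\smallskip
For a pretentious action we take $\B=\emptyset$ and get $\Delta=0$. This proves the lower bounds in Theorem~\ref{T:optimal}.

\section{Lower bounds for a positive proportion of the solutions}
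In this section the action is pretentious and $\B=\emptyset$. We put $F:=1_A$ and $\sigma:=\sigma_F$. Write $g_f(p)=e^{i\alpha_f(p)}$ with $\alpha_f(p)\in(-\pi,\pi]$, so that $\sum_p\alpha_f(p)^2/p<\infty$ for pretentious $f$. The oscillating phases are the functions
\[
\Theta_j(w,N)\colon f\mapsto\exp\Big(i\sum_{w<p\le N}\frac{\omega_j(p)\,\alpha_f(p)}p\Big).
\]
They all take the value $1$ at $f=1$.

\subsection{Three lemmas}
The first lemma is a variant of the concentration estimates of \cite{KMPT,FKM2}. We include a proof in the form that we need.

\begin{lemma}\label{L:conc}
Let $\e>0$ and let $w$ be large. For every cell with cutoff $w$ and all large $N$, the proportion of pairs in $\CC(N)$ that are not coprime is at most $\e$, and
\[
\E_{(m,n)\in\CC(N)}\|g_f(R_j)-\Theta_j(w,N)\|_\sigma\le\e\qquad(j=1,2,3).
\]
\end{lemma}

\begin{proof}
Let $D:=N^{1/10}$. Call a pair exceptional if it is not coprime, or if $p^2\mid P_j(m,n)$ for some $p\in(w,D]$. For each such $p$, at most $3p^2$ of the $p^4$ classes modulo $p^2$ have $p^2\mid P_j$, and these include the classes with $p\mid m,n$. Only $O_\CC(N^2/D)$ pairs have a common prime factor exceeding $D$. So the exceptional pairs have proportion $O(1/w)+o(1)$.

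Fix a pretentious $f$ and write $\alpha=\alpha_f$. For a pair that is not exceptional, $g_f(R_j)=e^{i(S_1+S_2)}$, where
\[
S_1:=\sum_{w<p\le D}\alpha(p)1_{p\mid P_j},\qquad S_2:=\sum_{p>D}v_p(P_j)\alpha(p).
\]
On $\CC(N)$, the events $p\mid P_j$ for $p\in(w,D]$ have probabilities $\rho_{P_j}(p)$ and are pairwise independent, up to errors $O_\CC(D^4/N)$. Therefore
\[
\E_{\CC(N)}\Big|S_1-\sum_{w<p\le D}\frac{\omega_j(p)\alpha(p)}p\Big|^2\ll\sum_{p>w}\frac{\alpha(p)^2}p+\frac1w+o(1).
\]
For $p>D$ and large $N$ we have $v_p(P_j)\le21$. By the remark after \eqref{E:lattice}, $p$ divides $P_j$ for $O_\CC(N^2/p)$ coprime pairs, since only primes $p\ll_\CC N^2$ occur. Hence the contribution of the coprime pairs to $\E_{\CC(N)}|S_2|$ is
\[
O_\CC\Big(\sum_{D<p\le N^3}\frac{|\alpha(p)|}p\Big)=o(1),
\]
by the Cauchy--Schwarz inequality. For the same reason, the primes in $(D,N]$ change $\Theta_j(w,N)$ by $o(1)$. We conclude that
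\[
\limsup_{N\to\infty}\E_{\CC(N)}|g_f(R_j)-\Theta_j(w,N)(f)|^2\ll\min\Big\{1,\ \sum_{p>w}\frac{\alpha_f(p)^2}p+\frac1w\Big\}.
\]
The right side does not depend on the cell, and it tends to $0$ as $w\to\infty$. The lemma follows from Fatou's lemma, dominated convergence and the Cauchy--Schwarz inequality.
\end{proof}

Next we choose the cutoff. Put $\Theta:=\Theta_1\overline{\Theta_3}$.

\begin{lemma}\label{L:cutoff}
Let $\nu$ be a finite Borel measure on $\M$, let $\e>0$, and let $w_1\ge30abc$ be an integer. There is a finite set $\mathcal W$ of integers $w\ge w_1$ such that, for every large $N\in\N$, some $w\in\mathcal W$ satisfies
\[
\Re\int\Theta(w,N)\,d\nu\ge\nu(\{1\})-\e .
\]
\end{lemma}

\begin{proof}
If not, we can choose $w_1<w_2<\cdots$ inductively so that $\Re\int\Theta(w_k,w_l)\,d\nu<\nu(\{1\})-\e$ for all $k<l$. Since $\Theta(w_k,w_l)=\Theta(w_1,w_l)\overline{\Theta(w_1,w_k)}$, we get
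\[
\nu(\{1\})\le\int\Big|\frac1K\sum_{k\le K}\Theta(w_1,w_k)\Big|^2d\nu\le\frac{\nu(\M)}K+\Big(1-\frac1K\Big)\big(\nu(\{1\})-\e\big).
\]
This is false for large $K$.
\end{proof}

Finally, we split the action. Let $\Psi_r$ and $V_r$ be the operators $U_\phi$ for $\phi(f)=\psi_f(r)$ and $\phi(f)=g_f(r)$, respectively. They form commuting unitary representations of $\Q_{>0}$, and $T_r=\Psi_rV_r$.

\begin{lemma}\label{L:koopman}
The operators $\Psi_r$ and $V_r$ preserve integrals, positivity, and products of bounded functions. In particular, they map indicator functions to indicator functions.
\end{lemma}

\begin{proof}
These properties pass to strong limits of the operators $T_{r'}$, and $V_r=T_r\Psi_{1/r}$. So it suffices to show that $\Psi_r$ is such a limit. Let $\nu$ be a finite sum of spectral measures, normalized to have mass $1$, and let $\e\in(0,1)$. We need $r'$ with $\|f(r')-\psi_f(r)\|_\nu\ll\e$.

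Choose $M$ such that $\psi_f$ has level $M$ outside a set of measure $\e^2$. Choose $h\in\Z$ with $h\equiv rp^{-v_p(r)}\pmod{p^{v_p(M)}}$ for all $p\mid M$. Let $u(p):=\|g_f(p)-1\|_\nu^2$. By dominated convergence, $\sum_{p\le Z}u(p)/p=o(\log\log Z)$. Consider the two sets of primes
\begin{gather*}
\{p\equiv h\!\!\pmod M\colon rZ\le p\le(1+\e/M)rZ\},\\
\{p\equiv1\!\!\pmod M\colon Z\le p\le(1+\e/M)Z\}.
\end{gather*}
For large $Z$, each has $\gg_{r,M,\e}Z/\log Z$ elements. Hence, for some large $Z$, each contains a prime with $u(p)<\e^2$; otherwise $\sum_{p\le Z}u(p)/p$ would grow at least like a positive multiple of $\log\log Z$. Call these primes $p_1$ and $p_2$, and put $r':=p_1/p_2$. If $\psi_f$ has level $M$, then $\psi_f(r')=\psi_f(r)(r'/r)^{it_f}=\psi_f(r)+O(\e)$. Also $\|g_f(r')-1\|_\nu\le2\e$. This gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{T:popular}(i)}
Fix a small $\e>0$. All cutoffs below are taken large enough for Lemmas~\ref{L:cells} and~\ref{L:conc}. We will find finitely many cells such that, for every large $N\in\N$, at least one of them satisfies
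\begin{equation}\label{E:goal}
\E_{\CC(N)}I_A(P_1,P_2,P_3)\ge\beta(\delta)-O(\e).
\end{equation}
This is enough. Since $I_A\le1$, a proportion at least $\sqrt\e$ of the pairs in that $\CC(N)$ have $I_A\ge\beta(\delta)-O(\sqrt\e)$. A proportion at most $\e$ of the pairs are not coprime. So for every large $N$ we obtain $\gg_\CC N^2$ such primitive solutions, all with $z\ll_\CC N^2$.

\smallskip
\textbf{Case 1 ($a+b=c$ and $ab$ is a square).}
Here $\Theta_1=\Theta_2$. Use the cells of Lemma~\ref{L:cells}(i) with $Q_1=Q_2=Q_3=1$. By Lemma~\ref{L:conc}, we have $\E_{\CC(N)}\|T_{P_1}F-T_{P_2}F\|_2\ll\e$. Since $F^2=F$, it follows that
\[
\E_{\CC(N)}I_A=\E_{\CC(N)}\int f(P_1/P_3)\,d\sigma+O(\e)=\Re\int\Theta(w,N)\,d\sigma+O(\e).
\]
Now \eqref{E:goal} follows from Lemma~\ref{L:cutoff}, because $\sigma(\{1\})\ge\delta^2$.

\smallskip
\textbf{Case 2 ($a=c$).}
Let $F_0:=U_{1_{\{1\}}}F$ be the conditional expectation of $F$ on the invariant sets. For $\phi\in\Phi$ and a cutoff $w$, take the cell of Lemma~\ref{L:cells}(ii). Write $I_A=\int F\cdot T_{P_1/P_3}F\cdot T_{P_2/P_3}F\,d\mu$. By Lemma~\ref{L:conc} and the Cauchy--Schwarz inequality,
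\[
\E_{\CC(N)}I_A=\int F\cdot U_{\Theta}F\cdot U_{\phi\Theta_2\overline{\Theta_3}}F\,d\mu+O(\e),
\]
where the phases are evaluated at $(w,N)$. The average of the last factor over $\phi\in\Phi$ is within $\e$ of $F_0$ in $L^2(\mu)$.

Let $\nu$ be the spectral measure of $\sqrt{F_0}\,F$. Multiplication by $\sqrt{F_0}$ commutes with every $T_r$, and hence with $U_\Theta$. Therefore
\[
\E_{\phi\in\Phi}\E_{\CC(N)}I_A=\int F_0\,F\cdot U_\Theta F\,d\mu+O(\e)=\int\Theta(w,N)\,d\nu+O(\e).
\]
We have $\nu(\{1\})=\int F_0^3\,d\mu\ge\delta^3$. Taking real parts and applying Lemma~\ref{L:cutoff} gives \eqref{E:goal}.

\smallskip
\textbf{Case 3 ($a+b=c$ and $ab$ is not a square).}
As in \cite{FM}, we average over smooth parts supported on disjoint sets of primes. Let $M$ be as in Lemma~\ref{L:cells}(i). For $s\ge M$, let $\Gamma_j(s)$ be the group generated by the primes $p>s$ with $\omega_j(p)=2$. Let $E_j^s$ be the orthogonal projection on the functions fixed by $V_r$ for all $r\in\Gamma_j(s)$. By Lemma~\ref{L:koopman} and the mean ergodic theorem, these are commuting conditional expectations. They increase with $s$, so we can fix $s$ such that $\|E_j^{s'}F-E_j^sF\|_2\le\e$ for all $s'\ge s$ and all $j$. Write $E_j:=E_j^s$.

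The mean ergodic theorem now provides finite sets $\mathcal Q_j\subset\N\cap\Gamma_j(s)$ with
\begin{equation}\label{E:folner}
\|\E_{Q\in\mathcal Q_j}V_QF-E_jF\|_2\le2\e .
\end{equation}
We choose them in turn, taking $\mathcal Q_j$ inside $\Gamma_j(s')$ with $s'$ larger than all the elements chosen before. Elements of different sets $\mathcal Q_j$ are then coprime. Fix one large $w$. For each $(Q_1,Q_2,Q_3)\in\mathcal Q_1\times\mathcal Q_2\times\mathcal Q_3$, take the cell of Lemma~\ref{L:cells}(i) with cutoff $w$. On it, Lemma~\ref{L:koopman} gives
\[
I_A=\int\prod_{j=1}^3\Psi_{P_j/P_3}V_{P_j}F\,d\mu=\int\prod_{j=1}^3V_{R_j}V_{Q_j}F\,d\mu+O(\e).
\]

Let $N$ be large. By Lemma~\ref{L:conc}, for each $j$ there is a coprime pair in one of these cells at which $r_j:=R_j(m,n)$ satisfies $\|g_f(r_j)-\Theta_j(w,N)\|_\sigma\le2\e$. Since the pair is coprime, $r_j\in\Gamma_j(s)$. Applying the lemma again, we get $\E_{\CC(N)}\|V_{R_j}F-V_{r_j}F\|_2\le3\e$ for all of our cells. Together with \eqref{E:folner} and the identity $V_{r_j}E_j=E_j$, this yields
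\[
\E_{Q_1,Q_2,Q_3}\E_{\CC(N)}I_A=\int E_1F\cdot E_2F\cdot E_3F\,d\mu+O(\e).
\]
Call the last integral $L$. It remains to show that $L\ge\beta(\delta)$.

Suppose that $bc$ is a square; the case of $ac$ is the same. Then $\Gamma_1(s)$ contains $\Gamma_2(s)$ and $\Gamma_3(s)$. Conditioning first with $E_2$, then with $E_3$, and then with $E_1$, we get
\[
L=\int E_1F\cdot E_2F\cdot E_2E_3F\,d\mu=\int E_1F\cdot(E_2E_3F)^2\,d\mu\ge\int(E_1F)^3\,d\mu\ge\delta^3 .
\]

In the remaining case, take $\e'>0$ and finite sets $\Omega_j\subset\Gamma_j(s)$ with $\|\E_{q\in\Omega_j}V_qF-E_jF\|_2\le\e'$. On $X\times\Omega_1\times\Omega_2\times\Omega_3$, the function
\[
(\xi,q_1,q_2,q_3)\mapsto(V_{q_1q_2q_3}F)(\xi)
\]
is the indicator of a set $B$ of measure $\delta$. The function $\E_j1_B$ is within $\e'$ of $V_{q_1q_2q_3}E_jF$ in $L^2$. Hence, by Lemma~\ref{L:koopman},
\[
\mm(\delta)\le\int\E_11_B\cdot\E_21_B\cdot\E_31_B=L+O(\e').
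\]
Letting $\e'\to0$ gives $L\ge\mm(\delta)$. \qed

\section{Optimality of the bounds}

\subsection{A family of pretentious actions}
For an odd prime $\ell$, let $K:=\Z\times\F_\ell^\times$ and define the homomorphism
\[
\pi\colon\Q_{>0}\to K,\qquad \pi(r):=\big(v_\ell(r),\ r\ell^{-v_\ell(r)}\bmod\ell\big).
\]
For a set $\CP$ of primes exceeding $30abc$, let $h_\CP$ be the completely additive function with $h_\CP(p)=1/\log\log p$ for $p\in\CP$ and $h_\CP(p)=0$ otherwise. Let $h\colon\Q_{>0}\to\R^k$ have coordinates of this form.

Suppose that $S$ is a measure-preserving action of $\R^k\times K$ that is strongly continuous on $L^2$. Then
\begin{equation}\label{E:example}
T_r:=S^{(h(r),\pi(r))}
\end{equation}
is a pretentious action. Indeed, its spectral measures are carried by the functions $r\mapsto e^{i\zeta\cdot h(r)}\gamma(\pi(r))$, where $\zeta\in\R^k$ and $\gamma$ is a character of $K$. At the primes other than $\ell$, the function $\gamma\circ\pi$ agrees with a Dirichlet character, and $\sum_p|h(p)|^2/p<\infty$. The same holds with $K$ omitted.

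We take $S$ to be the suspension of a Bernoulli shift. Given a probability space $\Omega$, consider $\Omega^{\Z^k\times K}\times[0,1)^k$ with the product measure. The element $(t,g)$ replaces $u\in[0,1)^k$ by the fractional part of $u+t$, and shifts the first coordinate by $(\lfloor u+t\rfloor,g)$. Let $\xi$ be the $\Omega$-valued coordinate at the origin. Call two elements of $\R^k\times K$ \emph{separated} if their difference is not in $(-1,1)^k\times\{0\}$. For pairwise separated elements $s_i$, the variables $\xi\circ S^{s_i}$ are independent, and each has the law of $\Omega$.

Below we write solutions as $(x_1,x_2,x_3)$. ``Almost all'' refers to density among the primitive solutions.

\begin{lemma}\label{L:large}
If $\chi_j=-1$ on $\CP$, then $h_\CP(x_j)=0$ for every primitive solution. If $\CP$ contains all large primes of a reduced residue class on which $\chi_j=1$, then $h_\CP(x_j)\ge1$ for almost all primitive solutions.
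\end{lemma}

\begin{proof}
By Section~\ref{SS:param}, a primitive solution with $z\le H$ has the form $x_j=P_j(m,n)/d$. Here $m,n$ are coprime integers of size $O_{a,b}(\sqrt H)$, and $d\mid4abc$. If $\chi_j(p)=-1$, then $p\nmid P_j(m,n)$. This proves the first claim.

For the second, fix $Y$. We have $h_\CP(x_j)\ge\sum_{p\le Y}h_\CP(p)1_{p\mid P_j(m,n)}$. As $(m,n)$ ranges over a growing square, the limiting distribution of this sum is that of a sum of independent variables. Its variance is $O(1)$. Its mean tends to infinity with $Y$, because $\sum1/(p\log\log p)$ diverges over a reduced residue class. By Chebyshev's inequality, $h_\CP(x_j)<1$ for only $o(H)$ of the solutions.
\end{proof}

\subsection{Optimality in Theorem~\ref{T:optimal}}
The bound $\mu(A)$ clearly cannot be improved. Let $a=c$ and $\delta\in[0,1]$. Use \eqref{E:example} with $h=0$, a prime $\ell\nmid2ab$, $\Omega=[0,1]$, and $A:=\{\xi\le\delta\}$. If a solution had $\pi(x)=\pi(y)=\pi(z)$, then $a+b\equiv c\pmod\ell$, which is false. So two of the three sets are independent, and $I_A\le\delta^2$ for every solution. \qed

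\subsection{Theorem~\ref{T:popular}(ii): the exponents two and three}
Use \eqref{E:example} with $k=3$, $\Omega=[0,1]$ and $A:=\{\xi\le\delta\}$. Take $h:=(h_{\CP_1},h_{\CP_2},h_{\CP_3})$, where $\CP_j$ is the set of primes $p>30abc$ with $\chi_j(p)=-1$.

Suppose that $\chi_i\ne\chi_j$, labelled so that $\chi_j$ is non-principal. Some reduced residue class has $\chi_j=-1$ and $\chi_i=1$. By Lemma~\ref{L:large}, the elements attached to $x_i$ and $x_j$ are separated for almost all solutions.

Since $\chi_3\ne\chi_1,\chi_2$, the element attached to $z$ is almost always separated from the other two. Thus $I_A\le\delta^2$ for almost all solutions, which settles the case $\beta(\delta)=\delta^2$. If $ab$ is not a square, then also $\chi_1\ne\chi_2$, and $I_A=\delta^3$ for almost all solutions.

It remains to separate $x$ from $y$ when $a=c$ and $ab$ is a square. Take $\ell\nmid2abc(a+b)$. If $\pi(x)=\pi(y)$, then \eqref{E:conic} gives
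\begin{equation}\label{E:local}
v_\ell(z)=v_\ell(x),\qquad c\,(z/x)^2\equiv a+b\pmod\ell .
\end{equation}
If $(a+b)c$ is not a square, choose $\ell$ so that it is a quadratic non-residue modulo $\ell$. Then \eqref{E:local} is impossible, and again $I_A=\delta^3$ for almost all solutions.

In the exceptional case we aim for the bound $(\ell-1)^2\delta^3$, which is trivial if $\delta>1/(\ell-1)$. For smaller $\delta$, take the product of the previous system with the rotation of $\F_\ell^\times$ by the second coordinate of $\pi$. Let $A:=\{\xi\le(\ell-1)\delta\}\times\{1\}$. Then $I_A=0$ unless $\pi(x),\pi(y),\pi(z)$ have the same second coordinate. If they do, then $\pi(x)\ne\pi(y)$, since otherwise \eqref{E:local} would give $\ell\mid b$. Hence $I_A\le(\ell-1)^2\delta^3$ for almost all solutions. \qed

\subsection{Theorem~\ref{T:popular}(ii): the exponent four}\label{SS:four}
Suppose that $a+b=c$ and that none of $ab,ac,bc$ is a square. Every non-empty product of the discriminants $4bc,4ac,-4ab$ is then a non-square, so $\chi_1,\chi_2,\chi_3$ take all eight sign patterns. Let $\CP_j$ be the set of primes $p>30abc$ at which $\chi_j=1$ and the other two characters equal $-1$.

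The rest of the construction is modelled on those of Chu \cite{Chu} and Mandache \cite{Ma}. Choose $B\subset\Omega_0\times\Omega_1\times\Omega_2\times\Omega_3$ of measure $\delta$ for which the integral in \eqref{E:m} is less than $\mm(\delta)+\e$. For $j=1,2,3$, let $Y_j$ be the suspension of the Bernoulli shift over $\Omega_j$, with $k=1$ and $K$ omitted, and let $\xi_j$ be its coordinate at the origin. Put
\[
X:=\Omega_0\times Y_1\times Y_2\times Y_3,\qquad A:=\{(\omega_0,\xi_1,\xi_2,\xi_3)\in B\}.
\]
Let $T_r$ fix $\Omega_0$ and flow for time $h_{\CP_j}(r)$ on $Y_j$. This action is pretentious, and $\mu(A)=\delta$.

By Lemma~\ref{L:large}, for almost all solutions the map $T_{x_j}$ moves only the coordinate $Y_j$, and does so for time at least $1$. It thus replaces $\xi_j$ by an independent copy. For these solutions,
\[
I_A=\int\E_11_B\cdot\E_21_B\cdot\E_31_B<\mm(\delta)+\e .
\]
This completes the proof of Theorem~\ref{T:popular}. \qed

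\smallskip
Finally, we recall why \eqref{E:mbounds} holds. The lower bound follows from \cite[Lemma 1.6]{Chu}. That lemma states that $\int F\prod_{j=1}^3\E(F\mid\mathcal X_j)\ge(\int F)^4$ for any bounded $F\ge0$ and any sub-$\sigma$-algebras $\mathcal X_j$.

The upper bound is the construction of \cite{FSSSZ}. For odd $L$, Behrend's theorem \cite{Be} gives a set $\Lambda\subset\Z/L\Z$ of size $L^{1-o(1)}$ with no nontrivial three-term progression. Take $L=\delta^{-1+o(1)}$ such that $|\Lambda|/L^2\ge\delta$, and let
\[
B_0:=\{(u,u+d,u+2d)\colon u\in\Z/L\Z,\ d\in\Lambda\}\subset(\Z/L\Z)^3.
\]
Each function $\E_j1_{B_0}$ takes only the values $0$ and $1/L$. If all three are nonzero at $(u_1,u_2,u_3)$, then $u_2-u_1$, $(u_3-u_1)/2$ and $u_3-u_2$ form a progression in $\Lambda$, so the point lies in $B_0$. Let $B$ be the product of $B_0$ with an interval in $\Omega_0=[0,1]$, chosen so that $B$ has measure $\delta$. The integral in \eqref{E:m} is then $\delta L^{-3}=\delta^{4-o(1)}$.

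\end{document}
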